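# The Sparsest Representations of the Clifford Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be the square-free part of the dimension. The Clifford group is known to have a system of imprimitivity made of $k$-dimensional subspaces, and hence a representation with at most $k$ non-zero entries in each column. We show that the subspaces cannot be made smaller, but that the matrices can be made sparser whenever $k$ is composite. We determine the optimum over all bases up to an absolute constant factor: it is $\varphi(k)^2/k$, where $\varphi$ is Euler's function. The gain over $k$ is unbounded. The classification of the subspaces and the optimal bound extend, with the same constants, to any number of qudits. For $m$ qubits we also find the constant: the optimum is $(2/3+o(1))2^m$.

## 1. Introduction

The number of non-zero entries in a Clifford unitary depends strongly on the basis. In the standard basis the Fourier matrix has no zeros at all. Yet when the dimension $N$ is a square, and only then, there is a basis in which the whole group is monomial [1]. Appleby, Bengtsson, Brierley, Ericsson, Grassl and Larsson [2] carried the construction over to $N=kn^2$ with $k$ square-free. They split Hilbert space into $k$-dimensional subspaces which the group permutes, that is, a system of imprimitivity. The resulting "$k$-nomial" matrices have at most $k$ non-zero entries per column. They used these matrices to calculate SIC-POVMs, and ended by asking about the Clifford groups of several qudits and of finite fields. As far as we know their bound has not been improved, and the only lower bound on record is the impossibility of monomial matrices for $k>1$.

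Here we find how sparse the matrices can be. Consider $m$ qudits of dimension $N=kn^2$ and put $K=k^m$, so that Ref. [2] treats $m=1$. Define the *width* of a basis to be the largest number of non-zero entries in any column of any Clifford unitary written in that basis. Let $s(N,m)$ be the least width of a basis, and $s_\perp(N,m)$ the least width of an orthonormal basis. Our main result is that there is an absolute constant $C$ such that, for all $N$ and $m$,

$$\frac14\,\frac{\varphi(K)^2}{K}\;\le\; s(N,m)\;\le\; C\,\frac{\varphi(K)^2}{K}. \tag{1}$$

If $m=1$ and $k$ is the product of the first $r$ primes, then by Mertens' theorem the optimum has order $k/(\ln\ln k)^2$. The $k$-nomial representation is therefore beaten by an unbounded factor, and Eq. (1) says that only a constant factor remains to be gained in any dimension.

The bases which attain Eq. (1) are not orthogonal. An unbounded gain is also possible with unitary matrices:

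$$s_\perp(N,m)\le C\,\varphi(K). \tag{2}$$

Nor is the gain only asymptotic. If $k$ is composite and $p$ is its least prime factor, an explicit basis gives

$$s_\perp(N,1)\le k-(p-1)\left\lfloor \frac{k}{p(p+1)}\right\rfloor<k. \tag{3}$$

For $k=2$, which includes the case of $m$ qubits, we determine the leading constant:

$$\tfrac23K-1<s(N,m)\le s_\perp(N,m)\le \tfrac23K+O\big((K\ln K)^{2/3}\big). \tag{4}$$

These savings cannot come from smaller blocks. We will see that there is a unique finest system of imprimitivity, with subspaces of dimension $K$, and that the finite-field Clifford group has no non-trivial system. This answers the closing question of Ref. [2].

The lower bounds rest on an uncertainty principle. For $m$ qudits of prime dimension $p$, let $\delta(p,m)$ be the minimum, over all operators $M\ne0$, of the proportion of Clifford unitaries $U$ with $\operatorname{Tr}(MU)\neq0$. We will prove

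$$\delta(p,m)\ge\max\Big\{\frac12,\;1-\frac2p-\frac8{p^2}\Big\},\qquad \delta(2,m)>\frac23-2^{-m}. \tag{5}$$

The coefficient of $1/p$ and the constant $2/3$ are both best possible.

Several earlier results are close to ours. Our classification of block structures follows Theorem 2 of Ref. [1], which treats one-dimensional blocks. The invariant isotropic subgroups it uses are familiar, in odd order, from work on the Weil representation [3, 4]. Sparse forms of error bases were obtained by induction from subgroups in Ref. [5]. The overlap distribution of two stabilizer states is calculated in Refs. [6, 7].

For a single qudit of odd prime dimension, Fiorentino and Weigert [9], building on Tao [8], asked how many stabilizer states can be orthogonal to one vector, and settled the cases $p\le7$. Li [10] has recently shown that the answer is always $2p-2$. We use Li's theorem, and include a short proof to keep the paper self-contained. What is new in Eq. (5) is the passage to arbitrary operators on any number of qudits with no loss in the leading term. It is this that makes the two sides of Eq. (1) agree.

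The paper is organized as follows. Section 2 classifies the systems of imprimitivity, and Section 3 collects the facts about stabilizer states that we need. In Section 4 we construct the sparse bases. In Section 5 we deduce the lower bounds from Eq. (5), whose proof is completed for odd primes in Section 6 and for qubits in Section 7.

## 2. The Systems of Imprimitivity

We first set out the notation. On $\mathbb C^N$ let $X|u\rangle=|u+1\rangle$ and $Z|u\rangle=\omega^u|u\rangle$, with $\omega=e^{2\pi i/N}$. For $v=(a_1,b_1,\dots,a_m,b_m)$ in $V=\mathbb Z_N^{2m}$ put $D_v=\bigotimes_i X^{a_i}Z^{b_i}$. These form a basis for the operators on $\mathcal H=(\mathbb C^N)^{\otimes m}$, and

$$D_vD_{v'}=\omega^{\langle v,v'\rangle}D_{v'}D_v,\qquad \langle v,v'\rangle=\sum_i(b_ia_i'-a_ib_i'). \tag{6}$$

The Weyl–Heisenberg group $\mathcal W$ consists of the $D_v$ multiplied by arbitrary phases. The Clifford group $\mathcal C_{N,m}$ is its unitary normalizer. The relation $UD_vU^\dagger\propto D_{F_Uv}$ defines a homomorphism $U\mapsto F_U$ onto $\mathrm{Sp}(2m,\mathbb Z_N)$ with kernel $\mathcal W$ [11]. Reduction modulo $k$ maps this group onto $\mathrm{Sp}(2m,\mathbb Z_k)$ [12].

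By the Chinese remainder theorem $(\mathbb C^k)^{\otimes m}=\bigotimes_{p|k}(\mathbb C^p)^{\otimes m}$, and $\mathcal C_{k,m}$ consists of the tensor products of elements of the groups $\mathcal C_{p,m}$. Modulo phases all these groups are finite. "Random" will always mean uniformly distributed.

Call a subgroup $S\subseteq V$ isotropic if the form $\langle\cdot,\cdot\rangle$ vanishes on it. The $D_v$ with $v\in S$ then commute. By Eq. (6), acting with $\mathcal W$ multiplies their eigenvalues by an arbitrary character of $S$. So there are $|S|$ joint eigenspaces, of dimension $N^m/|S|$, and $\mathcal W$ permutes them transitively. They are also permuted by every $U$ with $F_US=S$.

Every system of imprimitivity of a group $G$ with $\mathcal W\subseteq G\subseteq\mathcal C_{N,m}$ arises in this way. To see this, suppose $G$ permutes the summands of a direct sum decomposition, not necessarily orthogonal. The corresponding idempotents span a commutative algebra $\mathcal A$ which is stable under conjugation by $G$. The $D_v$ are eigenvectors for conjugation by $\mathcal W$, with distinct characters. Hence $\mathcal A$ is spanned by the $D_v$ with $v$ in some set $S$. This set is a subgroup because $\mathcal A$ is an algebra, isotropic because $\mathcal A$ is commutative, and $G$-invariant because $\mathcal A$ is. The summands are the ranges of the minimal idempotents of $\mathcal A$, which are the joint eigenspaces of $S$.

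Now take $G=\mathcal C_{N,m}$. The subgroup $S_0=knV$ is invariant and isotropic, of order $n^{2m}$. If $v$ belongs to any invariant isotropic subgroup, then $\langle v,Fv\rangle=0$ for every symplectic $F$. The shears $a_i\mapsto a_i+b_i$ and $b_i\mapsto b_i+a_i$ give $a_i^2=b_i^2=0 \pmod N$, so $v\in S_0$. Thus every system of imprimitivity is obtained by merging subspaces of

$$\mathcal H=\bigoplus_\chi\mathcal H_\chi,\qquad \dim\mathcal H_\chi=K, \tag{7}$$

where $\chi$ runs over the characters of $S_0$, and $D_v=\chi(v)$ on $\mathcal H_\chi$ for $v\in S_0$. For $m=1$ this is the system of Ref. [2].

The finite-field Clifford group in dimension $q=p^m$ consists of the $U\in\mathcal C_{p,m}$ with $F_U\in\mathrm{SL}(2,\mathbb F_q)$. It is transitive on the non-zero vectors of $V$, so it has no non-trivial system.

We will need the action of $\mathcal C_{N,m}$ inside the blocks. Let $\mathcal H_1$ belong to the trivial character. Applying

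$$|j\rangle\mapsto n^{-1/2}\sum_{t=0}^{n-1}|jn+tkn\rangle$$

to each factor gives a unitary $J_1:(\mathbb C^k)^{\otimes m}\to\mathcal H_1$, under which $D_{nv}$ becomes $D_{v \bmod k}$. A Clifford unitary $U$ which preserves $\mathcal H_1$ therefore restricts to an element of $\mathcal C_{k,m}$ with symplectic matrix $F_U \bmod k$. This restriction homomorphism is onto. Indeed its image contains the Weyl–Heisenberg group, and every symplectic matrix occurs, since any $U$ can be multiplied by an element of $\mathcal W$ so as to preserve $\mathcal H_1$.

Choose $W_\chi\in\mathcal W$ taking $\mathcal H_1$ to $\mathcal H_\chi$ and put $J_\chi=W_\chi J_1$. Then

$$U\mathcal H_\chi=\mathcal H_{\chi'}\quad\Longrightarrow\quad J_{\chi'}^\dagger UJ_\chi\in\mathcal C_{k,m}. \tag{8}$$

For random $U$ the event on the left has probability $1/|S_0|$. Conditional on this event, the operator on the right is uniformly distributed.

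## 3. Stabilizer States

In this section $N=p$ is prime. An isotropic subspace of dimension $m$ is called Lagrangian, and its joint eigenvectors are called stabilizer states. We use the following standard facts [7, 11, 13, 14].

Up to phases there are $p^m\prod_{j=1}^m(p^j+1)$ stabilizer states, and they form one Clifford orbit. A *slice* of a vector is its partial inner product with a standard basis vector on some of the tensor factors. Every slice of a stabilizer state is a multiple, possibly zero, of a stabilizer state. The group $\mathcal C_{p,m}$ acts transitively by conjugation on the $p(p^{2m}-1)$ non-scalar $Q\in\mathcal W$ with $Q^p=I$. It is also a unitary 2-design, meaning that the average of $U^{\otimes2}\otimes\overline U^{\otimes2}$ equals the Haar average.

Let $q(\psi)$ be the proportion of stabilizer states which are not orthogonal to $\psi$. If $U$ is a random Clifford unitary and $\sigma$ is an independent random stabilizer state of $m-1$ qudits, then $U^\dagger(|0\rangle\otimes\sigma)$ is a random stabilizer state. Hence

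$$q(\psi)=\mathbb E\,q(\psi^U),\qquad \psi^U=(\langle0|\otimes I)U\psi. \tag{9}$$

Here $\psi^U=0$ exactly when $\psi$ has no component in the $+1$ eigenspace of the random operator $Q=U^\dagger(Z\otimes I)U$.

Suppose that $\psi$ is a stabilizer state, or that $p=2$ and $\psi\neq0$. Then either $\psi$ is an eigenvector of $Q$ or it has a component in every eigenspace. For $p=2$ this is trivial. For a stabilizer state, an element of its stabilizer which does not commute with $Q$ permutes the eigenspaces cyclically.

The $v$ for which $\psi$ is an eigenvector of $D_v$ form an isotropic subspace. At most $p^m-1$ of them are non-zero, and each gives $p-1$ operators $Q$ whose eigenvalue on $\psi$ differs from $1$. So

$$\Pr[\psi^U\ne0]\ge1-\frac{(p-1)(p^m-1)}{p(p^{2m}-1)}=\frac{p+p^{-m}}{p+p^{1-m}},$$

with equality for stabilizer states. Induction from $m=0$ using Eq. (9) gives

$$q(\psi)=\frac{p+p^{-m}}{p+1}\qquad\text{for a stabilizer state }\psi, \tag{10}$$

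$$q(\psi)\ge\frac{2+2^{-m}}3>\frac23\qquad\text{for }p=2\text{ and every }\psi\ne0. \tag{11}$$

Eq. (10) also follows from Refs. [6, 7].

For odd $p$ there are vectors with more zeros. The stabilizer states of one qudit are the $|x\rangle$ and the $p^{-1/2}\sum_x\omega^{ax^2+bx}|x\rangle$. The vector $|1\rangle-|0\rangle$ is orthogonal to $p-2$ of the former and $p$ of the latter. Put

$$\Delta_p=(|1\rangle-|0\rangle)\otimes|0\rangle^{\otimes(m-1)}.$$

The slice of a random stabilizer state along $|0\rangle^{\otimes(m-1)}$, if non-zero, is proportional to a random one-qudit stabilizer state, because its distribution is invariant under $\mathcal C_{p,1}$. Therefore

$$q(\Delta_p)\le\theta,\qquad \theta=1-\frac{2(p-1)}{p(p+1)}. \tag{12}$$

Taking $M=|\Delta_p\rangle\langle0\cdots0|$ and $M=|0\cdots0\rangle\langle0\cdots0|$ now shows that the two constants in Eq. (5) are best possible.

## 4. The Sparse Representations

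By Eq. (8), copying a basis of $(\mathbb C^k)^{\otimes m}$ into every $\mathcal H_\chi$ gives a basis of $\mathcal H$ with no greater width. It is orthonormal if the original basis is. So in this section we may assume $N=k$.

The idea is to let the basis of one tensor factor depend on the label in the other. Such bases are known as indirect product bases [15]. The simplest case already gives Eq. (3). Let $m=1$, write $\mathbb C^k=\mathbb C^{k/p}\otimes\mathbb C^p$, and let $B_0,\dots,B_p$ be the stabilizer bases of $\mathbb C^p$. Take the orthonormal basis

$$|x\rangle\otimes b,\qquad 0\le x<k/p,\quad b\in B_{x \bmod (p+1)}.$$

A Clifford unitary sends each of these vectors to a product whose second factor lies, up to a phase, in some $B_j$. For every $x\equiv j \pmod{p+1}$ this product has at least $p-1$ vanishing coordinates. There are at least $\lfloor k/(p(p+1))\rfloor$ such $x$, and this number is positive because $k/p>p$. This proves Eq. (3). In dimension 6, for instance, five entries per column suffice.

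To gain from many primes at once we choose the bases at random. Divide the prime-dimensional factors into two groups, so that the space is $\mathbb C^{K_1}\otimes\mathbb C^{K_2}$. Let $B$ be a basis of the second factor, and let $U$ range over the Clifford group of that factor. We make two assumptions:

- All the vectors $|x\rangle\otimes Ub$ with $b\in B$ lie in a single $\mathcal C_{k,m}$-orbit $\Omega$ of rays.
- For every slice $\psi_x=(\langle x|\otimes I)\psi$ of every $\psi\in\Omega$, the vector $U^{-1}\psi_x$ has on average at most $\mu K_2$ non-zero coordinates in $B$.

Choose $U_x$ independently at random for each $x$, and form the basis $\{|x\rangle\otimes U_xb\}$. The coordinates of $\psi$ in this basis are the $B$-coordinates of the vectors $U_x^{-1}\psi_x$. The number of non-zero ones is thus a sum of $K_1$ independent variables with values in $[0,K_2]$. By Hoeffding's inequality [16] it exceeds $K(\mu+t)$ with probability at most $e^{-2K_1t^2}$.

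We have $|\Omega|\le k^{2m}|\mathrm{Sp}(2m,\mathbb Z_k)|\le k^{6m^2}$. Taking $t^2=6m^2\ln k/K_1$ and summing over $\Omega$, we find that some choice of the $U_x$ gives a basis of width at most

$$K\left(\mu+\sqrt{6m^2\ln k/K_1}\right). \tag{13}$$

Let $p_1<\dots<p_r$ be the prime factors of $k$. Since $p_i\ge i+1$,

$$\beta=\frac{\varphi(K)}K=\prod_{i=1}^r\Big(1-\frac1{p_i}\Big)\ge\frac1{r+1}.$$

We must achieve width $O(K\beta^2)$, and $O(K\beta)$ with an orthonormal basis. If $r\le6$ the standard basis will do. Otherwise put into the first group all the factors belonging to the six largest primes. Then $K_1\ge p_r^m(r-4)^5$, while $m^2\ln k\le rm^2\ln p_r\le rp_r^m$. The square root in Eq. (13) is therefore $O(r^{-2})$, which is $O(\beta^2)$. Here and below the implied constants are absolute.

For each remaining prime $p$ take the basis $\{e_j\otimes|y\rangle\}$ of $(\mathbb C^p)^{\otimes m}$, where $|y\rangle$ runs over the standard basis of $m-1$ qudits and

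$$e_j=|j\rangle-|0\rangle\quad(1\le j<p),\qquad e_0=e^{2\pi i/p}|1\rangle-|0\rangle.$$

Every one of these vectors is a Clifford image of $\Delta_p$, since $e_0=Ze_1$ and $|x\rangle\mapsto|jx\rangle$ is a Clifford unitary. For $j\ge2$ the coordinate along $e_j\otimes|y\rangle$ is the overlap with the stabilizer state $|j\rangle\otimes|y\rangle$. By Eq. (12), the expected fraction of non-zero coordinates in a random Clifford image of $\Delta_p$ is at most

$$\mu_p=\frac2p+\frac{p-2}p\,\theta=\Big(1-\frac1p\Big)^2\big(1+O(p^{-2})\big).$$

For $p=2$ this is the trivial bound $\mu_2=1$.

Let $B$ be the tensor product of these bases. Every vector of $\Omega$ is a product over the primes, and the factors of a random Clifford unitary are independent. So both assumptions hold, with $\mu=\prod_{i\le r-6}\mu_{p_i}$. The sum $\sum_p p^{-2}$ converges, and the six omitted primes cost a factor of at most $49$. Hence $\mu=O(\beta^2)$, and Eq. (13) gives the upper bound in Eq. (1).

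If we take $B$ to be the standard basis instead, the resulting basis is orthonormal. By Eq. (10) we may then use $\mu_p=(p+p^{-m})/(p+1)=(1-1/p)(1+O(p^{-2}))$. This proves Eq. (2).

Lastly let $k=2$. Split the $m$ qubits into two groups and let $B$ be the standard basis. Then $\Omega$ is the set of stabilizer states, and Eq. (10) applied to their slices gives $\mu=(2+1/K_2)/3$. The width is at most

$$\tfrac23K+\tfrac13K_1+O\big(Km/\sqrt{K_1}\big).$$

Choosing $K_1$ of order $(Km)^{2/3}$ proves the upper bound in Eq. (4).

## 5. Reduction to Prime Dimension

We now show that every basis has width at least $K\delta$, where $\delta=\prod_{p|k}\delta(p,m)$.

First, for $M\neq0$ and random $U\in\mathcal C_{k,m}$,

$$\Pr[\operatorname{Tr}(MU)\ne0]\ge\delta. \tag{14}$$

To see this, split off one prime and write $U=U_1\otimes U_2$. Then $\operatorname{Tr}(MU)=\operatorname{Tr}(M'U_2)$, where $M'$ is the partial trace of $M(U_1\otimes I)$ over the first factor. Some entry of $M'$ is a non-zero linear function of $U_1$, so $M'\ne0$ with probability at least $\delta(p,m)$. Induction on the number of primes gives Eq. (14).

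Next let $\psi,\psi'\in\mathcal H$ be non-zero, with respectively $a$ and $a'$ non-zero components in Eq. (7). For $U\in\mathcal C_{N,m}$ let $\rho(U)$ be the number of $\chi$ for which $\langle\psi'|U|\psi_\chi\rangle\ne0$. Since $U$ permutes the blocks, $\rho\le\min(a,a')$. Summing over pairs of blocks, Eqs. (8) and (14) give

$$\mathbb E\,\rho\ge aa'\delta/|S_0|.$$

For $v\in S_0$ we have

$$\langle\psi'|UD_v|\psi\rangle=\sum_\chi\chi(v)\,\langle\psi'|U|\psi_\chi\rangle.$$

A non-zero combination of $\rho$ characters of a finite abelian group is non-zero on at least a fraction $1/\rho$ of the group [8, 17]. This fraction is at least $\rho/(aa')$, a bound which also holds when $\rho=0$. Since $UD_v$ is uniformly distributed when $U$ is,

$$\Pr[\langle\psi'|U|\psi\rangle\ne0]\ge\frac{\mathbb E\,\rho}{aa'}\ge\frac{\delta}{|S_0|}.$$

In any basis a matrix entry has the form $\langle\psi'|U|\psi\rangle$, with $\psi$ a basis vector and $\psi'$ a vector of the dual basis. A column has $N^m=K|S_0|$ entries, so on average at least $K\delta$ of them are non-zero. Consequently

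$$s(N,m)\ge K\prod_{p|k}\delta(p,m). \tag{15}$$

Given Eq. (5), the lower bound in Eq. (4) follows at once. For Eq. (1), observe that $\delta(p,m)/(1-1/p)^2$ is at least $1$ for $p=2,3$, at least $25/32$ for $p=5$, and at least $1-9/(p-1)^2$ for $p\ge7$. The product of these ratios over any set of primes is therefore at least

$$\frac{25}{32}\cdot\frac34\cdot\Big(1-\frac94\sum_{i\ge5}i^{-2}\Big)\ge\frac{25}{32}\cdot\frac34\cdot\frac12>\frac14,$$

as required.

It remains to prove Eq. (5). The bound $1/2$ needs only the 2-design property. Let $d=p^m$, normalize $\operatorname{Tr}(M^\dagger M)=1$, and put $\gamma=\operatorname{Tr}[(M^\dagger M)^2]\ge1/d$. Schur orthogonality, applied to $\mathbb C^d$ and to its symmetric and antisymmetric squares, gives

$$\mathbb E|\operatorname{Tr}MU|^2=\frac1d,\qquad \mathbb E|\operatorname{Tr}MU|^4=\frac{1+\gamma}{d(d+1)}+\frac{1-\gamma}{d(d-1)}=\frac{2(d-\gamma)}{d(d^2-1)}\le\frac2{d^2}.$$

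The Cauchy–Schwarz inequality $\Pr[Y\ne0]\ge(\mathbb EY)^2/\mathbb EY^2$, with $Y=|\operatorname{Tr}MU|^2$, yields $\delta(p,m)\ge1/2$.

## 6. Odd Primes

Let $p$ be an odd prime. We will show that every non-zero vector, on any number of qudits, satisfies

$$1-q(\psi)\le\frac2p+\frac3{p^2}, \tag{16}$$

and then transfer this bound to operators.

### One qudit

We need the theorem of Li [10] that a non-zero $\psi\in\mathbb C^p$ is orthogonal to at most $2p-2$ stabilizer states. In the notation of Eq. (12),

$$q(\psi)\ge\theta. \tag{17}$$

The proof below uses reduction modulo a prime above $p$, the classical device behind Chebotarëv's theorem [8].

Extend the $p$-adic valuation to $\mathbb C$. Let $\mathcal O$ be the valuation ring, $\mathfrak m$ its maximal ideal and $\mathbb F=\mathcal O/\mathfrak m$. Choose $\varpi$ with $\varpi^2=\omega-1$. Then $\varpi\in\mathfrak m$ and $p/\varpi^{2(p-1)}$ is a unit. Put

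$$\xi=(X-I)/\varpi,\qquad \eta=(Z-I)/\varpi,$$

and let $\Lambda$ be the $\mathcal O$-span of the basis $\xi^j|0\rangle$, $0\le j<p$. The relations $X^p=I$ and $ZX=\omega XZ$ become

$$\xi^p=-\sum_{j=1}^{p-1}\binom pj\varpi^{j-p}\xi^j,\qquad \eta\xi-\xi\eta=(I+\varpi\xi)(I+\varpi\eta).$$

The coefficients in the first relation lie in $\mathfrak m$. So $\xi$ preserves $\Lambda$, and $\Lambda/\mathfrak m\Lambda=\mathbb F[t]/(t^p)$ with $\xi$ acting as $t$. Since $\eta|0\rangle=0$, the second relation shows by induction on $j$ that $\eta$ preserves $\Lambda$ and acts on the quotient as $\partial=d/dt$. It follows that $(\omega^cX^aZ^b-I)/\varpi$ preserves $\Lambda$ and acts as $at+b\partial$, for every integer $c$.

Scale $\psi$ so that it lies in $\Lambda$ and has non-zero image $f\in\mathbb F[t]/(t^p)$. For $\lambda\in\mathbb F_p$ let $z_\lambda$ count the eigenvectors of $XZ^{-\lambda}$ orthogonal to $\psi$, and let $z_\infty$ count those of $Z$. Then $\psi$ is annihilated by a product of $p-z_\lambda$ factors $(\omega^cXZ^{-\lambda}-I)/\varpi$, and similarly for $Z$. Hence

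$$(t-\lambda\partial)^{p-z_\lambda}f=0,\qquad \partial^{\,p-z_\infty}f=0.$$

The second equation says that $\deg f\le p-1-z_\infty$. To use the first, put

$$E_\lambda=\sum_{j=0}^{(p-1)/2}\frac{(\lambda\partial^2/2)^j}{j!}.$$

Because $\partial^p=0$ we have $E_{\lambda+\nu}=E_\nu E_\lambda$ and $E_\lambda(t-\lambda\partial)=tE_\lambda$. So $E_\lambda f$ is divisible by $t^{z_\lambda}$.

Write $\deg f=2h+e$ with $e\in\{0,1\}$. Then $R(\lambda)=(\partial^eE_\lambda f)(0)$ is a non-zero polynomial in $\lambda$ of degree $h$. The coefficient of $\nu^j$ in $R(\lambda+\nu)$ is $(\partial^{2j+e}E_\lambda f)(0)/(2^jj!)$, which vanishes when $2j+e<z_\lambda$. Thus $R$ vanishes at $\lambda$ to order at least $(z_\lambda-e)/2$. Counting roots,

$$\sum_{\lambda\in\mathbb F_p}z_\lambda\le2h+pe\le\deg f+p-1\le2p-2-z_\infty,$$

which is Eq. (17).

### Two qudits

In this step we cannot afford to lose a further term of order $1/p$. Fix a non-zero $\psi\in\mathbb C^p\otimes\mathbb C^p$. For an isotropic subspace $S$ of $V=\mathbb F_p^4$, let $a_S$ be the fraction of its joint eigenspaces in which $\psi$ has a non-zero component.

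The space $V$ has $(p+1)(p^2+1)$ one-dimensional subspaces $T$ and equally many Lagrangians $L$. Each $T$ lies in $p+1$ Lagrangians, and each $L$ contains $p+1$ subspaces $T$. Choose a pair $T\subset L$ at random, and put

$$\epsilon=1-q(\psi)=\mathbb E(1-a_L).$$

We derive three inequalities.

First fix $T$. After a Clifford transformation it corresponds to $Z\otimes I$. The eigenbases of the Lagrangians containing it are then the products of the standard basis with the $p+1$ stabilizer bases of the second qudit. Applying Eq. (17) to each non-zero slice of $\psi$ gives

$$\mathbb E[a_L\mid T]\ge\theta\,a_T. \tag{18}$$

Next fix $L$. Its eigenvectors are labelled by the points of an affine plane over $\mathbb F_p$. The eigenspaces of the various $T\subset L$ correspond to the $p(p+1)$ lines of this plane. Let $Y$ be the fraction of the points of a random line which lie in the support of $\psi$. Then $\mathbb EY=a_L$. Since two points determine a line,

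$$\mathbb EY^2=\frac{a_L}p+\frac{p-1}{p}\cdot\frac{a_L(p^2a_L-1)}{p^2-1}=a_L^2+\frac{a_L(1-a_L)}{p+1}.$$

Chebyshev's inequality bounds $a_L^2\Pr[Y=0]$ by the variance. As $\Pr[Y=0]=\mathbb E[1-a_T\mid L]$, we get

$$a_L\,\mathbb E[1-a_T\mid L]\le\frac{1-a_L}{p+1}. \tag{19}$$

For the third inequality we use Tao's theorem [8]: the supports of a non-zero vector of $\mathbb C^p$ in the standard and Fourier bases have total size at least $p+1$. If $\langle T,T'\rangle\ne0$, a Clifford transformation makes $T$ and $T'$ correspond to $Z\otimes I$ and $X\otimes I$. Applying Tao's theorem to a non-zero slice $(I\otimes\langle y|)\psi$ gives $a_T+a_{T'}>1$. The $T$ with $a_T<1/2$ therefore span an isotropic subspace, so there are at most $p+1$ of them. Hence

$$\mathbb E(1-a_T)\le2\,\mathbb E[a_T(1-a_T)]+\frac1{p^2+1}. \tag{20}$$

Eqs. (18) and (19) together give

$$\theta\,\mathbb E[a_T(1-a_T)]\le\mathbb E[a_L(1-a_T)]\le\frac\epsilon{p+1}.$$

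Using Eq. (18) again, and then Eq. (20),

$$\epsilon\le1-\theta+\theta\,\mathbb E(1-a_T)\le\frac{2(p-1)}{p(p+1)}+\frac{2\epsilon}{p+1}+\frac1{p^2+1}.$$

Solving for $\epsilon$ we obtain

$$\epsilon\le\frac2p+\frac{p+1}{(p-1)(p^2+1)}\le\frac2p+\frac2{p^2}. \tag{21}$$

### Any number of qudits

Let $\psi$ be a unit vector on $j$ qudits and put $Y=\|\psi^U\|^2$, with $\psi^U$ as in Eq. (9). The 2-design property gives

$$\mathbb EY=\frac1p,\qquad \mathbb EY^2=\frac{p^{j-1}+1}{p(p^j+1)},\qquad\text{so}\qquad \Pr[\psi^U\ne0]\ge\frac{1+p^{-j}}{1+p^{1-j}}.$$

The product of these bounds over $j=3,4,\dots$ telescopes, and is at least $1/(1+p^{-2})\ge1-p^{-2}$. Repeated use of Eq. (9), ending with Eq. (21), proves Eq. (16).

To pass to operators on $m$ qudits, write $|A\rangle\!\rangle=\sum_{x,y}A_{xy}|x\rangle|y\rangle$. Then $\operatorname{Tr}(MA)$ is the inner product of $|M^\dagger\rangle\!\rangle$ with $|A\rangle\!\rangle$. For a Clifford unitary $U$, the vector $|U\rangle\!\rangle=(U\otimes I)|I\rangle\!\rangle$ is proportional to a stabilizer state of $2m$ qudits. Unitaries which differ by more than a phase give different states. Since $|\mathrm{Sp}(2m,\mathbb Z_p)|=p^{m^2}\prod_{j=1}^m(p^{2j}-1)$, the fraction of stabilizer states obtained in this way is

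$$\frac{\prod_{j=1}^m(1-p^{-2j})}{\prod_{j=1}^{2m}(1+p^{-j})}\ge\prod_{j\ge1}(1-p^{-j})\ge\frac{p-2}{p-1}.$$

For $p\ge5$, Eq. (16) therefore gives

$$1-\delta(p,m)\le\frac{p-1}{p-2}\Big(\frac2p+\frac3{p^2}\Big)\le\Big(1+\frac5{3p}\Big)\Big(\frac2p+\frac3{p^2}\Big)\le\frac2p+\frac8{p^2}.$$

For $p=2,3$ the last expression exceeds $1$. The first inequality of Eq. (5) is thus proved, and with it Eq. (1).

## 7. Qubits

For $p=2$ fewer than half of the stabilizer states of $2m$ qubits come from unitaries, so the counting just used loses too much. We will show instead that the other states are hardly more likely to have a non-zero overlap with $|M^\dagger\rangle\!\rangle$.

Every bipartite stabilizer state is equivalent, under local Clifford unitaries, to a product of Bell pairs and states $|0\rangle$ [18]. So every stabilizer state of $m+m$ qubits is proportional to

$$|U_1\Pi_rU_2\rangle\!\rangle,\qquad \Pi_r=(|0\rangle\langle0|)^{\otimes r}\otimes I,\qquad U_1,U_2\in\mathcal C_{2,m},$$

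for a unique $r\in\{0,\dots,m\}$. Here $2^r$ is the number of vectors in its Lagrangian which are supported on the first $m$ qubits. A given non-zero vector lies in a random Lagrangian with probability $1/(4^m+1)$. For a random stabilizer state we thus have

$$\mathbb E(2^r-1)=\frac{4^m-1}{4^m+1}<1. \tag{22}$$

Fix $M\ne0$, and let $\alpha_r=\Pr[\operatorname{Tr}(MU_1\Pi_rU_2)\ne0]$ for independent random $U_1,U_2$. We wish to bound $\alpha_0$. Eq. (11) says that $\mathbb E\,\alpha_r>2/3$. We claim that

$$\alpha_{r+1}-\alpha_r\le2^{r-m}\qquad(0\le r<m). \tag{23}$$

Put $d=2^{m-r}$. Given $U_1$ and $U_2$, define an operator $M'$ on $m-r$ qubits by

$$\operatorname{Tr}(M'A)=\operatorname{Tr}\Big(MU_1\big((|0\rangle\langle0|)^{\otimes r}\otimes A\big)U_2\Big).$$

For each of the $d^2$ labels $u$ let $P_u$ be a Hermitian unitary multiple of $D_u$, and put $f(u)=\operatorname{Tr}(M'P_u)$. Choose a random pair $u\ne v$ and a random sign, and set $Q=\pm P_{u+v}$.

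The operator $(I+iQ)/\sqrt2$ is a Clifford unitary, whereas $(I+Q)/2$ is Clifford conjugate to $|0\rangle\langle0|\otimes I$. So $\alpha_{r+1}$ and $\alpha_r$ are, respectively, the probabilities that

$$\operatorname{Tr}\big(M'P_u(I+Q)\big)=f(u)+\varsigma\, i^{\langle u,v\rangle}f(v),\qquad \operatorname{Tr}\big(M'P_u(I+iQ)\big)=f(u)+\varsigma\, i^{1+\langle u,v\rangle}f(v)$$

are non-zero. Here we regard $\langle u,v\rangle$ as $0$ or $1$, and $\varsigma$ is a uniformly random sign. We have used the fact that $P_uP_{u+v}$ is Hermitian or anti-Hermitian according as $\langle u,v\rangle$ is $0$ or $1$.

If $f(u)f(v)=0$, either both expressions vanish or neither does. Otherwise the first vanishes for one value of $\varsigma$ exactly when $f(u)^2=(-1)^{\langle u,v\rangle}f(v)^2$. The second does so exactly when $f(u)^2=-(-1)^{\langle u,v\rangle}f(v)^2$.

Select one number $z$ from each pair $\{z,-z\}$ which contains a non-zero value of $f^2$. Put $g_z(u)=\pm1$ if $f(u)^2=\pm z$, and $g_z(u)=0$ otherwise. For given $U_1,U_2,u,v$, the probability that the first expression vanishes, minus the probability that the second does, is

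$$\tfrac12\sum_zg_z(u)g_z(v)(-1)^{\langle u,v\rangle}.$$

Let $H$ be the symmetric matrix with entries $(-1)^{\langle u,v\rangle}$. It satisfies $H^2=d^2I$, so its eigenvalues are $\pm d$; this is the fact behind Lindsey's lemma. The $g_z$ have disjoint supports, so $\sum_z\|g_z\|^2\le d^2$. Averaging over $u\ne v$ and then over $U_1,U_2$,

$$\alpha_r-\alpha_{r+1}=\mathbb E\,\frac{\sum_zg_z^{T}(H-I)g_z}{2d^2(d^2-1)}\ge-\frac{d+1}{2(d^2-1)}\ge-\frac1d.$$

This is Eq. (23). Summing it gives $\alpha_r\le\alpha_0+(2^r-1)2^{-m}$, and Eq. (22) then yields

$$\tfrac23<\mathbb E\,\alpha_r<\alpha_0+2^{-m}.$$

This completes the proof of Eq. (5), and hence of Eq. (4).

## 8. Conclusion

We have shown that the system of imprimitivity of Ref. [2] is the finest possible, and have found the finest system for several qudits and for finite fields. The smallest blocks do not in general give the sparsest matrices. Over all bases, the optimal number of non-zero entries per column has order $\varphi(K)^2/K$, and for qubits it is asymptotic to two thirds of the dimension. The lower bounds hold for every column on average over the group. Multiplied by $N^m$, the same estimates therefore govern the total number of non-zero entries.

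Some questions remain. For orthonormal bases we know only that the optimum lies between constant multiples of $\varphi(K)^2/K$ and $\varphi(K)$. Apart from the basis in Eq. (3) our constructions are probabilistic, and explicit versions would be useful in calculations. Finally, when $k\ge11$ is prime, Eqs. (5) and (15) give $k-2\le s(N,1)\le k$. We do not know whether the $k$-nomial basis is exactly optimal in that case.
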